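\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\MM}{\mathcal M^{r,\prec}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sX}{\mathsf X}
\newcommand{\sU}{\mathsf U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp boundedness for every order of integration]{Sharp boundedness of multilinear pseudodifferential operators on modulation spaces for every order of integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

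\begin{abstract}
We determine when a mixed-norm condition on the short-time Fourier transform of a symbol makes the associated $m$-linear pseudodifferential operator bounded on a product of modulation spaces. The result covers all $(2m+2)!$ orders of integration and all exponents in $(0,\infty]$. The necessary and sufficient condition is a finite linear program, which we solve in closed form for the classes of Molahajloo, Okoudjou and Pfander and, for exponents at least one, for half of all orders. Multilinear Hilbert transforms serve as an application.
\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{Time-frequency analysis of pseudodifferential operators}
Sj\"ostrand \cite{Sj} proved that symbols in the modulation space $M^{\infty,1}$ give bounded operators on $L^2$, and Gr\"ochenig and Heil \cite{GH} extended this to all $M^{p,q}$. For linear operators with symbols in $M^{r,s}$ the exact range of exponents is known \cite{CTW,CN}. Guo, Chen, Fan and Zhao \cite{GCFZ} gave weighted characterizations for symbols in modulation spaces and in Wiener amalgam spaces.

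These two families of symbol classes differ in the order in which the variables of the short-time Fourier transform are integrated. Other orders were introduced by Bishop \cite{Bi} and by Molahajloo and Pfander \cite{MP}.

\subsection{Multilinear pseudodifferential operators}
For $m\ge1$ and $\sigma\in\mathcal S'(\R^{(m+1)d})$, let
\[
T_\sigma\bm f(x)=\int_{\R^{md}}e^{2\pi ix\cdot S(\bm\xi)}\sigma(x,\bm\xi)\widehat f_1(\xi_1)\cdots\widehat f_m(\xi_m)\,d\bm\xi,
\qquad S(\bm\xi)=\xi_1+\dots+\xi_m .
\]
The short-time Fourier transform $\mathcal V\sigma$ depends on the \emph{time variables} $x,t_1,\dots,t_m$ and the \emph{frequency variables} $\nu,\xi_1,\dots,\xi_m$. Give each variable $z$ an exponent $r(z)\in(0,\infty]$, and write
\[
r(x)=r_0,\qquad r(t_j)=r_j,\qquad r(\nu)=s_0,\qquad r(\xi_j)=s_j .
\]
Fix an order of integration. Throughout, $z\prec z'$ means that the integral in $z$ stands \emph{outside} the integral in $z'$. The resulting mixed quasi-norm of $\mathcal V\sigma$ defines a class $\MM$. The problem is to decide when
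\begin{equation}\label{bound}
\|T_\sigma\bm f\|_{M^{p_0,q_0}}\le C\|\sigma\|_{\MM}\prod_{j=1}^m\|f_j\|_{M^{p_j,q_j}}
\qquad\text{for all }\sigma\in\MM,\ f_j\in\mathcal S(\R^d).
\end{equation}

The class $M^{\infty,1}$ was treated in \cite{BGHO}. The main theorem of Molahajloo, Okoudjou and Pfander \cite[Theorem 3.4]{MOP} gives sufficient conditions for exponents in $[1,\infty]$ and for what we call \emph{block orders}, those in which all frequency variables stand outside all time variables. (Their $q_{m+1},s_{m+1}$ are our $q_0,s_0$.) The closest sharp multilinear results known to us are those of Guo and Zhao \cite{GZ}. They concern the two classical families of symbol classes and operators acting on the amalgam spaces $W(L^p,L^q)$.

\subsection{Our contributions}
Our main result, Theorem~\ref{main}, characterizes \eqref{bound} for every $m$, every order and all exponents in $(0,\infty]$. It states that \eqref{bound} holds exactly when an explicit linear functional is nonnegative on an explicit polyhedral cone that depends only on $m$. For block orders it takes the following form, where $a_+=\max\{a,0\}$.

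\begin{theorem}\label{block}
Let $\prec$ be a block order and let $0<p_j,q_j,r_j,s_j\le\infty$ for $0\le j\le m$. Put
\[
\mu=\max\Big\{1,\frac1{p_0},\frac1{q_0}\Big\},\qquad
\delta_0=\Big(\mu-\frac1{s_0}\Big)_+,\qquad
\delta_j=\Big(\mu-\frac1{s_j}-\frac1{q_j}\Big)_+\quad(1\le j\le m).
\]
Then \eqref{bound} holds if and only if the following conditions hold, with $j,l\in\{1,\dots,m\}$:
\begin{itemize}
\item[(T1)] $\frac1{p_j}+\frac1{r_j}\ge1$ for all $j$;
\item[(T2)] $\frac1{p_0}\le\frac1{r(z)}+\sum_{t_j\prec z}\big(\frac1{p_j}-(1-\frac1{r_j})_+\big)$ for every time variable $z\preceq x$;
\item[(F1)] $\delta_j=0$ whenever $\xi_j\prec\nu$;
\item[(F2)] $\delta_0+\sum_{\xi_j\prec\xi_l}\delta_j\le\frac1{q_l}$ whenever $\nu\prec\xi_l$;
\item[(F3)] $\delta_0+\delta_1+\dots+\delta_m\le\mu-\frac1{q_0}$.
\end{itemize}
\end{theorem}

For exponents at least one, the sufficiency here is close to what the iterated Young inequalities of \cite{MOP} give when combined with inclusions between symbol classes. The gains are necessity and the full range of exponents. The larger step is the passage to arbitrary orders. There the conditions on time and on frequency are coupled, and one finds admissible classes that embed in no admissible class of block order (Theorem~\ref{half} and Example~\ref{new}).

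The proof turns \eqref{bound} into an entropy inequality. This duality is familiar for Brascamp--Lieb inequalities \cite{CC}. Abo Khamis, Nakos, Olteanu and Suciu \cite{ANOS} used it for mixed norms in database theory, together with the relaxation from entropies to submodular functions that we also use. In general that relaxation loses information, since entropy satisfies further inequalities \cite{ZY,ANOS}. Our key result, Proposition~\ref{linear}, shows that in the present problem nothing is lost: every submodular obstruction can be replaced by a configuration of vector spaces, and hence by an actual counterexample. For unmixed norms, a criterion in terms of subspaces is due to Bennett, Carbery, Christ and Tao \cite{BCCT}.

\subsection{Outline}
Section~\ref{sec2} defines the symbol classes and reduces \eqref{bound} to an entropy inequality. Section~\ref{sec3} contains the main theorem. In Section~\ref{sec4} we evaluate its criterion for three families of classes and treat multilinear Hilbert transforms.

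\section{Symbol classes and Young type inequalities}\label{sec2}

\subsection{Background on modulation spaces}
Let $\pi(y,\xi)f(u)=e^{2\pi i\xi\cdot u}f(u-y)$ and $V_\phi f(\lambda)=\ip f{\pi(\lambda)\phi}$, where $\phi$ is a Gaussian. All weights are positive, continuous and polynomially moderate, that is, $w(a+b)\le C(1+|a|)^Cw(b)$. The space $M^{p,q}_w(\R^d)$ is defined by taking the $L^p$ quasi-norm of $wV_\phi f$ in $y$ and then the $L^q$ quasi-norm in $\xi$.

We use the following result of Toft \cite[Section 3]{To}, which extends \cite{GS}.

\begin{lemma}\label{gabor}
Let $L$ be a weighted mixed Lebesgue quasi-norm on $\R^{2N}$, with any order of integration and exponents in $(0,\infty]$. Let $\ell$ be its counterpart on a lattice $a\Z^{2N}$, and let $\gamma\in\mathcal S(\R^N)$. Then, for $f\in\mathcal S'(\R^N)$ and $c\in\ell$,
\[
\big\|(\ip f{\pi(\lambda)\gamma})_\lambda\big\|_\ell\lesssim\|V_\phi f\|_L,
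\qquad
\Big\|V_\phi\sum_\lambda c_\lambda\pi(\lambda)\gamma\Big\|_L\lesssim\|c\|_\ell .
\]
\end{lemma}

Fix a real $\psi\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\Z^d}\psi(u-k/2)^2=2^d$. Periodization of $\psi^2$ shows that $\{\pi(\lambda)\psi:\lambda\in2\Z^{2d}\}$ is orthonormal. Fourier series on cubes of side $2$ give
\begin{equation}\label{frame}
f=4^{-d}\sum_{\lambda\in\frac12\Z^{2d}}\ip f{\pi(\lambda)\psi}\,\pi(\lambda)\psi ,
\end{equation}
with convergence in $\mathcal S$ for $f\in\mathcal S$ and in $\mathcal S'$ for $f\in\mathcal S'$.

\subsection{The symbol classes and their discretization}
As in \cite{MOP}, put
\[
\mathcal V_\Phi\sigma(x,\bm t,\bm\xi,\nu)=\iint\sigma(u,\bm\zeta)\,\Phi(u-x,\bm\zeta-\bm\xi)\,e^{-2\pi i(u\cdot\nu-\bm t\cdot\bm\zeta)}\,du\,d\bm\zeta ,
\]
and write $\mathcal V$ when $\Phi$ is a Gaussian. List the $n=2m+2$ variables as $z_1\prec\dots\prec z_n$. The class $\MM_v$ consists of the $\sigma\in\mathcal S'$ with
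\[
\|\sigma\|_{\MM_v}=\Big\|\cdots\big\|v\,\mathcal V\sigma\big\|_{L^{r(z_n)}(dz_n)}\cdots\Big\|_{L^{r(z_1)}(dz_1)}<\infty .
\]
The corresponding unweighted sequence space is $\ell^{r,\prec}$. We introduce further variables $y_0,\dots,y_m,\xi_0$ by
\begin{equation}\label{rel}
y_0=x,\qquad t_j=x-y_j\quad(1\le j\le m),\qquad \nu=\xi_0-S(\bm\xi).
\end{equation}
For nonnegative sequences $K$ on $\Z^{nd}$ and $c_j$ on $\Z^{2d}$, let
\[
\mathcal T_K\bm c\,(x,\xi_0)=\sum_{\bm y,\bm\xi\in\Z^{md}}K(x,\bm t,\bm\xi,\nu)\prod_{j=1}^mc_j(y_j,\xi_j).
\]
The discrete model of \eqref{bound} is the Young type inequality
\begin{equation}\label{young}
\|\mathcal T_K\bm c\|_{\ell^{p_0,q_0}}\le C\|K\|_{\ell^{r,\prec}}\prod_{j=1}^m\|c_j\|_{\ell^{p_j,q_j}} .
\end{equation}
By monotone convergence, it suffices to test it on finitely supported sequences. Reductions of the next kind are standard; compare \cite{GCFZ,GZ}.

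\begin{lemma}\label{disc}
Assume that, under \eqref{rel},
\begin{equation}\label{weights}
w_0(x,\xi_0)\lesssim v(x,\bm t,\bm\xi,\nu)\prod_{j=1}^mw_j(y_j,\xi_j).
\end{equation}
If \eqref{young} holds, then for $\sigma\in\MM_v$ the operator $T_\sigma$ extends to $\prod_jM^{p_j,q_j}_{w_j}$, and
\begin{equation}\label{wbound}
\|T_\sigma\bm f\|_{M_{w_0}^{p_0,q_0}}\lesssim\|\sigma\|_{\MM_v}\prod_{j=1}^m\|f_j\|_{M_{w_j}^{p_j,q_j}} .
\end{equation}
Conversely, if the two sides of \eqref{weights} are comparable and \eqref{wbound} holds for Schwartz functions $\sigma,f_j$, then \eqref{young} holds.
\end{lemma}

\begin{proof}
Let $R(\bm f,g)(u,\bm\zeta)=e^{2\pi iu\cdot S(\bm\zeta)}\overline{g(u)}\prod_j\widehat f_j(\zeta_j)$, so that $\ip{T_\sigma\bm f}g=\iint\sigma R(\bm f,g)$. Put $\Psi=R(\psi,\dots,\psi)$ and $\psi_j=\pi(y_j,\xi_j)\psi$ for $0\le j\le m$. Since $\widehat\psi_j(\zeta)=e^{-2\pi iy_j\cdot(\zeta-\xi_j)}\widehat\psi(\zeta-\xi_j)$, we have, up to a constant of modulus one,
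\begin{equation}\label{cov}
R(\psi_1,\dots,\psi_m,\psi_0)(u,\bm\zeta)=e^{-2\pi i(u\cdot\nu-\bm t\cdot\bm\zeta)}\Psi(u-x,\bm\zeta-\bm\xi).
\end{equation}
Expand each $f_j\in\mathcal S$ by \eqref{frame}. On the half-integer lattices, \eqref{cov} and \eqref{weights} give
\[
w_0\,|\ip{T_\sigma\bm f}{\psi_0}|\lesssim\mathcal T_K\bm c,
\qquad K=v\,|\mathcal V_\Psi\sigma|,\qquad c_j=w_j\,|\ip{f_j}{\psi_j}| .
\]
Now \eqref{young}, \eqref{frame} and Lemma~\ref{gabor} yield \eqref{wbound}. For general $f_j\in M^{p_j,q_j}_{w_j}$, the same series for the coefficients of $T_\sigma\bm f$ converge absolutely and define the extension.

For the converse, place finitely supported $K,c_j\ge0$ on the even lattices and set
\[
f_j=\sum\frac{c_j}{w_j}\,\psi_j,\qquad
\sigma=\sum\frac Kv\,\overline{R(\psi_1,\dots,\psi_m,\psi_0)} .
\]
By Lemma~\ref{gabor} and \eqref{cov}, their quasi-norms are $\lesssim\|c_j\|_{\ell^{p_j,q_j}}$ and $\lesssim\|K\|_{\ell^{r,\prec}}$. The operator with symbol $\overline{R(\psi_1,\dots,\psi_m,\psi_0)}$ is $\bm f\mapsto\psi_0\prod_j\ip{f_j}{\psi_j}$. Orthonormality therefore gives $w_0\ip{T_\sigma\bm f}{\psi_0}\gtrsim\mathcal T_K\bm c$, and Lemma~\ref{gabor} yields \eqref{young}.
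\end{proof}

\subsection{Young type inequalities and entropy}
Regard the names of the variables as a set of $3m+3$ labels,
\[
E=\{x=y_0,\,y_1,\dots,y_m,\,t_1,\dots,t_m,\,\nu,\,\xi_0,\dots,\xi_m\}.
\]
We denote unions of subsets of $E$ by juxtaposition and put $F_k=\{z_1,\dots,z_k\}$, $F_0=\emptyset$. Let $\Gamma_m$ be the polyhedral cone of all $h:2^E\to\R$ such that
\begin{itemize}
\item[(R1)] $h(\emptyset)=0$, $h(A)\le h(AB)$ and $h(AB)+h(A\cap B)\le h(A)+h(B)$ for all $A,B$;
\item[(R2)] $h(C\setminus\{e\})=h(C)$ if $e\in C$ and $C$ is $\{\nu,\xi_0,\dots,\xi_m\}$ or one of the sets $\{x,y_j,t_j\}$.
\end{itemize}
Write $h(A|B)=h(AB)-h(B)$ and $I(A;B|C)=h(A|C)-h(A|BC)$. The usual rules for entropy follow from (R1). The quantity $h(A|B)$ is increasing and subadditive in $A$, and decreasing in $B$. The quantity $I(A;B|C)$ is nonnegative and symmetric in $A,B$, and obeys the chain rule $I(AA';B|C)=I(A;B|C)+I(A';B|AC)$. By (R2), $h(E|F_n)=0$.

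The order and the exponents enter through the linear functional
\begin{equation}\label{D}
D(h)=\sum_{k=1}^n\frac{h(z_k|F_{k-1})}{r(z_k)}
+\sum_{j=1}^m\Big(\frac{h(y_j|\xi_j)}{p_j}+\frac{h(\xi_j)}{q_j}\Big)
-\frac{h(x|\xi_0)}{p_0}-\frac{h(\xi_0)}{q_0}-h(E|x\xi_0).
\end{equation}

Two kinds of elements of $\Gamma_m$ will be used. We call $h$ \emph{entropic} if $h(A)$ is the Shannon entropy $H((U_e)_{e\in A})$, where the $U_e$ are finitely valued random vectors in $\Z^d$ satisfying \eqref{rel}. We call $h\in\Gamma_m$ \emph{linear} if $h(A)=\dim\sum_{e\in A}V_e$ for subspaces $V_e$ of some $\Q^N$.

\begin{lemma}\label{entropy}
Inequality \eqref{young} holds with constant $C$ if and only if $D(h)\ge-\log C$ for every entropic $h$.
\end{lemma}

\begin{proof}
Consider a mixed sequence quasi-norm in variables $u_1,\dots,u_N$, listed from the outside in, with exponents $\rho_1,\dots,\rho_N$. For a finitely valued random vector $U$, put $\mathcal E(U)=\sum_k\rho_k^{-1}H(U_k|U_1,\dots,U_{k-1})$. Every finitely supported nonzero $c\ge0$ satisfies
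\begin{equation}\label{gibbs}
\log\|c\|=\max_U\big(\mathbb E\log c(U)+\mathcal E(U)\big),
\end{equation}
where $U$ takes values in the support of $c$. For $N=1$ this is Jensen's inequality. Equality holds for the law proportional to $c^{\rho_1}$, or for a point mass at a maximum if $\rho_1=\infty$. The general case follows by applying this to the conditional laws, from the inside out.

Also, given $U$, define $c(u)=\prod_k\mathbb P(u_k|u_1,\dots,u_{k-1})^{1/\rho_k}$ on the support of its law, and $c=0$ elsewhere. Then
\begin{equation}\label{dual}
\|c\|=1,\qquad \mathbb E\log c(U)=-\mathcal E(U).
\end{equation}

The left side of \eqref{young} is the mixed quasi-norm of $K\prod_jc_j$ in the variables $\xi_0$, $x$, $(\bm y,\bm\xi)$, with exponents $q_0,p_0,1$. Take a maximizer in \eqref{gibbs} for this quasi-norm, and let $h$ be its entropy function. Applying \eqref{gibbs} to $K$ and to each $c_j$ gives
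\[
\log\|\mathcal T_K\bm c\|\le\log\|K\|+\sum_j\log\|c_j\|-D(h).
\]
Conversely, given an entropic $h$, choose $K$ and the $c_j$ by \eqref{dual}. They have quasi-norm one, and \eqref{gibbs} gives $\log\|\mathcal T_K\bm c\|\ge-D(h)$.
\end{proof}

\begin{lemma}\label{test}
If \eqref{young} holds, then $D(h)\ge0$ for every linear $h\in\Gamma_m$.
\end{lemma}

\begin{proof}
Consider the space of all $(a_e)\in\prod_eV_e$ satisfying \eqref{rel}. By (R2), each subspace attached to one of the relations lies in the sum of the others attached to it. Distinct relations share at most the label $x$. Hence this space projects onto every $V_e$. Using an integer basis of it to form rows, we obtain integer matrices $L_e$, of a common size $N'\times N$, that satisfy \eqref{rel} and have row spaces $V_e$.

Let $u$ be uniform on $\{1,\dots,R\}^N$. For $A\subset E$, the vector $(L_eu)_{e\in A}$ takes $O(R^{h(A)})$ values, each with probability at most $R^{-h(A)}$. Its entropy is therefore $h(A)\log R+O(1)$. For a large integer $b=b(R)$, the homomorphism $\iota(k)=(\sum_ik_ib^i,0,\dots,0)$ from $\Z^{N'}$ to $\Z^d$ is injective on the values of each $L_eu$. Lemma~\ref{entropy}, applied to $U_e=\iota(L_eu)$, gives $D(h)\log R\ge-O(1)$. Let $R\to\infty$.
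\end{proof}

\section{Boundedness on modulation spaces}\label{sec3}

So far, $D\ge0$ on $\Gamma_m$ is sufficient for \eqref{bound}, and $D\ge0$ on the linear elements is necessary. The next proposition closes the gap.

\begin{proposition}\label{linear}
Fix an order $\prec$ and an integer valued $h\in\Gamma_m$. There is a linear $h^*\in\Gamma_m$ such that
\begin{gather*}
h^*(F_k)=h(F_k)\quad(0\le k\le n),\qquad h^*(\xi_j)=h(\xi_j)\quad(0\le j\le m),\\
h^*(x\xi_0)=h(x\xi_0),\qquad h^*(y_j|\xi_j)\le h(y_j|\xi_j)\quad(1\le j\le m).
\end{gather*}
In particular, $D(h^*)\le D(h)$ for every choice of exponents.
\end{proposition}

The proof uses Rado's theorem \cite{Ra} in its defect form; see \cite[Section 11.2]{Ox}. It states that, for subspaces $S,U_1,\dots,U_b$ of $\Q^N$, the largest dimension of $S+\operatorname{span}\{u_1,\dots,u_b\}$ with $u_i\in U_i$ is
\begin{equation}\label{rado}
\min_{J\subset\{1,\dots,b\}}\Big(\dim\Big(S+\sum_{i\in J}U_i\Big)+b-|J|\Big).
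\end{equation}
The largest value is attained outside the zero set of a nonzero polynomial. So one choice of vectors attains it for finitely many prescribed $S$ and all subfamilies at once. We call such a choice \emph{generic}. If all $U_i$ equal $U$, then \eqref{rado} is $\min\{\dim(S+U),\dim S+b\}$. We also use the modular law: $(A\cap B)+S=A\cap(B+S)$ for subspaces with $S\subset A$.

\begin{proof}
\emph{Step 1: two chains.} For $0\le k\le n$ put
\[
X_k=F_k\cup\{x\},\qquad G_k=F_k\cap\{\nu,\xi_1,\dots,\xi_m\},
\]
and let $X_{-1}=\emptyset$, $G_{n+1}=E$. Choose rational vector spaces $W_{kl}$ of dimension $I(X_k;G_l|X_{k-1}G_{l-1})$ for $0\le k\le n$ and $1\le l\le n+1$. Let $W$ be their direct sum. Let $\sX_k$ be the sum of those with first index at most $k$, and $\sG_l$ the sum of those with second index at most $l$. Thus $\sX_n=\sG_{n+1}=W$ and $\sX_{-1}=\sG_0=0$. The chain rule gives
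\begin{equation}\label{chains}
\sum_{l'\le l}\dim W_{kl'}=I(X_k;G_l|X_{k-1}),\qquad \dim(\sX_k\cap\sG_l)=I(X_k;G_l).
\end{equation}
Since $h(E|X_n)=0$, it follows that $\dim\sX_k=h(X_k)$, $\dim\sG_l=h(G_l)$ and $\dim(\sX_k+\sG_l)=h(X_kG_l)$. In particular $\sG_k\subset\sX_k$ for $0\le k\le n$.

We claim that finitely many triples $(A_i,k_i,l_i)$ with $A_i\subset E$, $0\le k_i\le n$ and $h(A_i|G_{l_i})=0$ always satisfy
\begin{equation}\label{stair}
h\Big(\bigcup_iA_i\Big)\le\dim\sum_i(\sX_{k_i}\cap\sG_{l_i})+\sum_ih(A_i|X_{k_i}).
\end{equation}
Indeed, let $B_k=\bigcup_{k_i\ge k}A_i$ and $\lambda_k=\max_{k_i\ge k}l_i$, an empty maximum being $0$. Then
\begin{align*}
h(B_k|X_{k-1})&=I(X_k;B_k|X_{k-1})+h(B_k|X_k)\\
&\le I(X_k;G_{\lambda_k}|X_{k-1})+h(B_{k+1}|X_k)+\sum_{k_i=k}h(A_i|X_k).
\end{align*}
Sum over $0\le k\le n$. By \eqref{chains}, the terms $I(X_k;G_{\lambda_k}|X_{k-1})$ add up to the dimension in \eqref{stair}.

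\emph{Step 2: the frequency labels.} For $e\in\{\nu,\xi_1,\dots,\xi_m\}$ define $l(e)$ by $e=z_{l(e)}$, and put $l(\xi_0)=n$. For $j\ge1$ define $k(\xi_j)$ by $t_j=z_{k(\xi_j)}$, and put $k(\xi_0)=k(\nu)=0$. For all $e\in\{\nu,\xi_0,\dots,\xi_m\}$ together, choose generically
\[
I(e;X_{k(e)})\text{ vectors in }\sX_{k(e)}\cap\sG_{l(e)}
\qquad\text{and}\qquad
h(e|X_{k(e)})\text{ vectors in }\sG_{l(e)} .
\]
Let $V'_e$ be the span of the vectors of the first kind, and $V_e$ the span of all $h(e)$ vectors. We claim that, for every $C\subset\{\nu,\xi_0,\dots,\xi_m\}$,
\begin{equation}\label{large}
\dim\Big(\sX_k+\sG_l+\sum_{e\in C}V_e\Big)\ge h(X_kG_lC)\qquad(-1\le k\le n,\ 0\le l\le n).
\end{equation}
Fix a set $J$ in \eqref{rado}. Let $C_2$ consist of the $e\in C$ for which $J$ contains a vector of the second kind. Let $C_1$ consist of the other $e\in C$ for which $J$ contains a vector of the first kind, and let $C_0$ be the rest of $C$. The expression in \eqref{rado} is at least
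\[
\dim\Big(\sX_k+\sG_l+\sum_{e\in C_2}\sG_{l(e)}+\sum_{e\in C_1}(\sX_{k(e)}\cap\sG_{l(e)})\Big)+\sum_{e\in C_1}h(e|X_{k(e)})+\sum_{e\in C_0}h(e).
\]
Apply \eqref{stair} to the triples $(X_k,k,n+1)$ if $k\ge0$, $(G_l,n,l)$, $(e,n,l(e))$ for $e\in C_2$, and $(e,k(e),l(e))$ for $e\in C_1$. This bounds the expression below by $h(X_kG_lC_1C_2)+h(C_0)$, which proves \eqref{large}.

Put $V_x=\sX_0$. Since $V_e\subset\sG_{l(e)}$ and $V'_{\xi_0}\subset V_x$, inequality \eqref{large} gives
\begin{equation}\label{freq}
\dim V_e=h(e),\qquad \dim(V_x+V_{\xi_0})=h(x\xi_0),\qquad \sG_{l(e)-1}+V_e=\sG_{l(e)}\quad(e\ne\xi_0).
\end{equation}
Together with (R2) for $h$, it also shows that any $m+1$ of the spaces $V_\nu,V_{\xi_0},\dots,V_{\xi_m}$ span $\sG_n$. So these spaces satisfy (R2).

\emph{Step 3: the chain of integration.} We construct spaces $\sG_k\subset\sF_k\subset\sX_k$ by descending induction, starting from $\sF_n=W$. Given $\sF_{k+1}$, the space $\sU_k=\sX_k\cap\sF_{k+1}$ contains $\sG_k$. Let $\sF_k$ be spanned by $\sG_k$ and $h(F_k|G_k)$ generic vectors of $\sU_k$. Thus, for $S=0,\ \sX_0,\ \sG_{k+1},\ V'_{\xi_j}$,
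\begin{equation}\label{min}
\dim(\sF_k+S)=\min\big\{\dim(\sU_k+S),\ \dim(\sG_k+S)+h(F_k|G_k)\big\}.
\end{equation}
We verify the following properties, which are trivial or void for $k=n$:
\begin{itemize}
\item[(a)] $\dim\sF_k=h(F_k)$;
\item[(b)] $\sF_k+\sX_0=\sX_k$;
\item[(c)] $\sF_k+\sG_{k+1}=\sF_{k+1}$ if $z_{k+1}$ is a frequency variable;
\item[(d)] $\sF_k+V'_{\xi_j}$ has codimension at most $h(y_j|\xi_j)$ in $\sX_k$ if $t_j\in F_k$.
\end{itemize}

For (a), property (b) at $k+1$ gives $\sX_k+\sF_{k+1}=\sX_{k+1}$. Hence
\[
\dim\sU_k=h(X_k)+h(F_{k+1})-h(X_{k+1})\ge h(F_k),
\]
and we apply \eqref{min} with $S=0$.

For (b), take $S=\sX_0$. The modular law gives $\sU_k+S=\sX_k$. The second entry in \eqref{min} is $h(F_k)+h(x|G_k)\ge h(X_k)$.

For (c), take $S=\sG_{k+1}$. Here $\sX_k+S=\sX_{k+1}$ by dimension, so the modular law gives $\sU_k+S=\sF_{k+1}$. The second entry in \eqref{min} is $h(F_k)+h(z_{k+1}|G_k)\ge h(F_{k+1})$.

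For (d), let $t_j=z_i$ with $i\le k$, and take $S=V'_{\xi_j}\subset\sX_i$. By (d) at $k+1$, the space $\sU_k+S=\sX_k\cap(\sF_{k+1}+S)$ has codimension at most $h(y_j|\xi_j)$ in $\sX_k$. For the second entry in \eqref{min}, the generic choice in Step 2 and \eqref{chains} give
\[
\dim(\sG_k+S)-h(G_k)=\min\big\{I(\xi_j;X_i),\,I(G_{l(\xi_j)};X_i|G_k)\big\}\ge\min_{B\in\{\emptyset,G_k\}}I(\xi_j;X_i|B).
\]
For both choices of $B$ we have $t_j\in BF_i\subset F_k$. Therefore, by (R2),
\[
I(\xi_j;X_i|B)\ge I(\xi_j;x|BF_i)=h(x|BF_i)-h(x|BF_i\xi_j)\ge h(x|F_k)-h(y_j|\xi_j).
\]
So the second entry is at least $h(X_k)-h(y_j|\xi_j)$, and (d) follows.

\emph{Step 4: the time labels.} Let $t_j=z_k$. By \eqref{large},
\[
\dim(\sX_{k-1}+V'_{\xi_j})\ge h(X_{k-1}\xi_j)-h(\xi_j|X_k)=h(X_k)-h(t_j|X_{k-1}\xi_j)\ge h(X_k)-h(y_j|\xi_j).
\]
Let $V_{y_j}$ be spanned by $V'_{\xi_j}$ and $h(y_j|\xi_j)$ generic vectors of $\sX_k$. The last estimate and (d) give
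\begin{equation}\label{time}
\sX_{k-1}+V_{y_j}=\sF_k+V_{y_j}=\sX_k,\qquad \dim(V_{y_j}+V_{\xi_j})\le\dim V_{\xi_j}+h(y_j|\xi_j).
\end{equation}
Put $V_{t_j}=\sF_k\cap(V_x+V_{y_j})$. By the modular law, (b) and \eqref{time},
\[
V_{t_j}+V_x=V_{t_j}+V_{y_j}=V_x+V_{y_j},\qquad
\sF_{k-1}+V_{t_j}=\sF_k\cap(\sX_{k-1}+V_{y_j})=\sF_k .
\]
The first identity completes (R2), so $h^*(A)=\dim\sum_{e\in A}V_e$ belongs to $\Gamma_m$.

Finally, $\sF_k=\sF_{k-1}+V_{z_k}$ for every $k\ge1$. We have just proved this for $z_k=t_j$. For a frequency variable it follows from (c) and \eqref{freq}. For $z_k=x$ we have $\sF_k=\sX_k=\sX_{k-1}$ by dimension, and it follows from (b). As $\sF_0=0$, property (a) gives $h^*(F_k)=h(F_k)$. The remaining assertions are contained in \eqref{freq} and \eqref{time}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $m,d\ge1$, let $\prec$ be any order of the $2m+2$ variables, and let $0<p_j,q_j,r_j,s_j\le\infty$ for $0\le j\le m$. With $D$ as in \eqref{D}, the following are equivalent:
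\begin{itemize}
\item[(i)] the operator bound \eqref{bound} holds;
\item[(ii)] $D(h)\ge0$ for every linear $h\in\Gamma_m$;
\item[(iii)] $D(h)\ge0$ for every $h\in\Gamma_m$;
\item[(iv)] the Young type inequality \eqref{young} holds with $C=1$.
\end{itemize}
If these conditions hold and the weights satisfy \eqref{weights}, then $T_\sigma$ extends to $\prod_jM^{p_j,q_j}_{w_j}$ and satisfies \eqref{wbound} for every $\sigma\in\MM_v$. If the two sides of \eqref{weights} are comparable, the conditions are also necessary for \eqref{wbound}.
\end{theorem}

\begin{proof}
Lemmas~\ref{disc} and~\ref{test} show that (i) implies (ii). The cone $\Gamma_m$ is rational and polyhedral, so it is generated by finitely many integer valued functions. Applying Proposition~\ref{linear} to these shows that (ii) implies (iii). Entropic functions lie in $\Gamma_m$, so (iii) implies (iv) by Lemma~\ref{entropy}. Lemma~\ref{disc} gives (i) from (iv), as well as the weighted statements.
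\end{proof}

\begin{corollary}
For each $m$ and each order, the reciprocals of the exponents for which \eqref{bound} holds form a closed rational polyhedron, independent of $d$. Its defining inequalities are obtained by evaluating $D$ on a finite list of generators of $\Gamma_m$, and the same list serves all orders.
\end{corollary}

This is immediate, since $D(h)$ is affine in the reciprocals. The linear program (iii) has size exponential in $m$, and we do not claim a short list of inequalities for every order.

\section{Applications}\label{sec4}

We now solve the linear program in three cases. Put
\[
P_0=1-\frac1{p_0},\quad Q_0=1-\frac1{q_0},\quad P_j=\frac1{p_j},\quad Q_j=\frac1{q_j}\quad(j\ge1),\qquad \omega(z)=1-\frac1{r(z)} .
\]
For a variable $z=z_k$, write $F_z=F_{k-1}$ and $\eta(z)=h(z|F_z)$. Since $\sum_z\eta(z)=h(E)$,
\begin{equation}\label{D2}
D(h)=\sum_{j=0}^m\big(P_jh(y_j|\xi_j)+Q_jh(\xi_j)\big)-\sum_z\omega(z)\eta(z).
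\end{equation}
Let $G=\{\nu,\xi_1,\dots,\xi_m\}$. We place $\xi_0$ after $z_n$ in the order and set $\eta(\xi_0)=0$.

To prove necessity we assign linear forms to the labels, subject to \eqref{rel}, and let $h$ be their rank function. A \emph{free} label receives a new independent coordinate. Any $y_j$ or $\xi_j$ that is not mentioned is zero.

\subsection{Block orders}

\begin{proof}[Proof of Theorem~\ref{block}]
Let $g=h(\cdot|G)$. Put $\widetilde Q_0=\mu-1/q_0$ and $\widetilde Q_j=Q_j$ for $j\ge1$. Since $P_0\ge1-\mu$ and $0\le I(x;G|\xi_0)\le h(G|\xi_0)$, we have $P_0h(x|\xi_0)\ge P_0g(x)-(\mu-1)h(G|\xi_0)$. Hence $D\ge D_1+D_2$, where
\begin{align*}
D_1&=\sum_{j=0}^mP_jg(y_j)-\sum_{z\notin G}\omega(z)\eta(z),\\
D_2&=\sum_{j=0}^mQ_jh(\xi_j)-\sum_{z\in G}\omega(z)\eta(z)-(\mu-1)h(G|\xi_0)
=\sum_{j=0}^m\widetilde Q_jh(\xi_j)-\sum_{z\in G}\Big(\mu-\frac1{r(z)}\Big)\eta(z).
\end{align*}

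\emph{Sufficiency.} Write $a_j=\omega(t_j)$. If $x\prec t_j$, then $a_j\eta(t_j)\le P_jg(y_j)$ by (T1). Relabel the other $t_j$ as $t_1\prec\dots\prec t_i\prec x$. Put $u_j=g(x|t_1\cdots t_j)$ and $B_j=P_0+\sum_{l=1}^j(P_l-(a_l)_+)$. For $1\le j\le i$, the number $\Delta=u_{j-1}-u_j=I(x;t_j|F_{t_j})$ satisfies
\[
0\le\Delta\le\eta(t_j)\le\Delta+g(y_j).
\]
Also $u_j\le g(y_j)$. Conditions (T1) and (T2) give $P_j\ge(a_j)_+$ and $B_{j-1}\ge a_j$. Therefore
\begin{align*}
B_{j-1}u_{j-1}+P_jg(y_j)-B_ju_j&=B_{j-1}\Delta+P_j(g(y_j)-u_j)+(a_j)_+u_j\\
&\ge a_j\Delta+(a_j)_+g(y_j)\ge a_j\eta(t_j).
\end{align*}
Sum over $j$, and use $u_i=\eta(x)$ and $B_i\ge\omega(x)$. This gives $D_1\ge0$.

Next put $\beta_l=h(\xi_l)-\eta(\xi_l)\ge0$ for $0\le l\le m$. If $z\in G$ and $z\succeq\nu$, then (R2) gives $h(G|F_z)\le\sum_{\xi_l\succ z}h(\xi_l)$, that is, $\eta(z)\le\sum_{\xi_l\succ z}\beta_l$. Hence, by (F1)--(F3),
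\[
D_2\ge\sum_{l=0}^m\widetilde Q_l\beta_l-\delta_0\eta(\nu)-\sum_{j=1}^m\delta_j\eta(\xi_j)
\ge\sum_{\xi_l\succ\nu}\Big(\widetilde Q_l-\delta_0-\sum_{\xi_j\prec\xi_l}\delta_j\Big)\beta_l\ge0 .
\]

\emph{Necessity.} Taking $y_j$ free gives (T1). For (T2), take $x$ free. For each $t_j\prec z$, take $y_j$ free if $a_j>0$ and $y_j=x$ otherwise. Then $D=P_0+\sum_{t_j\prec z}(P_j-(a_j)_+)-\omega(z)$.

Now consider a linear $h$ with $V_x=V_{y_j}=V_{t_j}=0$, and let $V_G=\sum_{e\in G}V_e$. We claim that $D_2(h)=D(h')$ for some linear $h'\in\Gamma_m$, so that $D_2(h)\ge0$. If $\mu=1$, take $h'=h$. If $\mu=1/p_0$, replace $V_x$ and all $V_{t_j}$ by $V_G$. If $\mu=1/q_0$, replace $V_{\xi_0}$ by $V_G$; this leaves $D_2$ unchanged because $\widetilde Q_0=0$.

Taking $\xi_j$ free now gives (F1). Finally let $\xi_l\succ\nu$, where $l=0$ is allowed. Take free those $\xi_j\prec\xi_l$ with $\delta_j>0$. Take $\nu$ free if $\delta_0>0$ and zero otherwise, and solve \eqref{rel} for $\xi_l$. Then $D_2\le\widetilde Q_l-\delta_0-\sum_{\xi_j\prec\xi_l}\delta_j$, which gives (F2) and (F3).
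\end{proof}

\begin{remark}
A condition corresponding to (F1) appears in Lemma 2.9 of the arXiv version of \cite{MOP}, but not in the statement of its Theorem 3.4. It cannot be omitted. Otherwise $m=1$, $\sigma\equiv1$, $\xi_1\prec\nu$, $s_1=\infty$ and $s_0=1$ would give the false inclusion $M^{p,\infty}\subset M^{p,1}$.
\end{remark}

\subsection{Orders that interleave time and frequency}
The condition $x\prec\nu$ holds for half of all orders, and for no block order. For $0\le j\le m$, let $P_j(z)=P_j$ if $\xi_j\prec z$, and $P_j(z)=\min\{P_j,Q_j\}$ otherwise. For $j\ge1$, let $Z_j=\{t_j,\xi_j\}$ and
\[
\varepsilon_j(z)=\max\big(\{0\}\cup\{\omega(e)-Q_j:\ e\in Z_j,\ e\preceq\xi_j,\ e\prec z\}\big).
\]

\begin{theorem}\label{half}
Suppose that $x\prec\nu$ and that all exponents lie in $[1,\infty]$. Then \eqref{bound} holds if and only if
\begin{enumerate}
\item $\omega(t_j)\le P_j$ and $\varepsilon_j(\nu)=0$ for $1\le j\le m$;
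\item $\omega(z)\le B(z):=P_0(z)+\sum_{t_j\prec z}(P_j(z)-\omega(t_j))$ for every time variable $z\preceq x$;
\item $\omega(\nu)+\sum_{j\ne0,l}\varepsilon_j(\xi_l)\le Q_l$ whenever $0\le l\le m$ and $\nu\prec\xi_l$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.} For (1), take $y_j$ free, or $\xi_j$ free, or $y_j=\xi_j$ free. For (2), take $y_j$ free for $j=0$ and for $t_j\prec z$, and for these $j$ put $\xi_j=y_j$ whenever $P_j(z)<P_j$. For (3), take $\nu$ free, and take $\xi_j$ free for each $j\ne0,l$ with $\varepsilon_j(\xi_l)>0$. For these $j$, put $y_j=\xi_j$ if the maximum is attained at $e=t_j$. Then solve \eqref{rel} for $\xi_l$. In each case $D\ge0$ is the required inequality.

\emph{Sufficiency.} Write $i_z(A|C)=I(A;z|CF_z)$ and $\phi_j(z)=P_ji_z(y_j|\xi_j)+Q_ji_z(\xi_j)$. By the chain rule,
\[
D=\sum_z\Big(\sum_{j=0}^m\phi_j(z)-\omega(z)\eta(z)\Big),\qquad \phi_j(z)\ge P_j(z)\,i_z(y_j).
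\]
We show that the sums over $z\preceq x$ and over $z\succ x$ are both nonnegative.

If $t_j\prec z$, then $i_z(y_j)=i_z(x)$. For $z\preceq x$, conditions (1) and (2) therefore give
\[
\sum_j\phi_j(z)-\sum_{t_j\prec z}\omega(t_j)\,i_z(x)\ge
\begin{cases}\omega(z)\big(i_z(x)+i_z(y_l)\big),&z=t_l,\\ \omega(z)\eta(z),&z=x\text{ or }z=\xi_l.\end{cases}
\]
For $z=\xi_l$ we used $\phi_l(z)\ge Q_l\eta(z)$. The remaining coefficient of $i_z(x)$ is then $B(z)\ge0$ if $z\prec t_l$, and $B(z)-P_l(z)\ge B(t_l)-\omega(t_l)\ge0$ if $t_l\prec z$. Moreover, for $t_l\prec x$,
\[
\eta(t_l)\le i_{t_l}(x)+h(y_l|F_{t_l})=i_{t_l}(x)+i_{t_l}(y_l)+\sum_{t_l\prec z\preceq x}i_z(x).
\]
Summing over $z\preceq x$ proves the first claim.

Let $\beta_l(z)=i_z(\xi_l)$ if $z\notin Z_l$, and $\beta_l(z)=0$ otherwise, where $Z_0=\emptyset$. If $z\succ x$ and $z\in Z_j$, then $\eta(z)=i_z(\xi_j)+i_z(y_j|\xi_j)$. Hence $\omega(z)\eta(z)-\phi_j(z)\le(\omega(z)-Q_j)i_z(\xi_j)$ by (1). It remains to prove
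\begin{equation}\label{rest}
\omega(\nu)\eta(\nu)+\sum_{j=1}^m\sum_{z\in Z_j}(\omega(z)-Q_j)_+\,i_z(\xi_j)\le\sum_{l=0}^mQ_l\sum_{z\succeq\nu}\beta_l(z).
\end{equation}
By (R2), $h(G|F_\nu)\le\sum_lh(\xi_l|F_\nu)$, and $h(G|F_e)\le\sum_{l\ne j}h(\xi_l|F_e)$ for $e\succ\nu$. Expand both by the chain rule, and use $i_z(G)\ge i_z(\xi_l)$ for $z\in Z_l$. This yields
\[
\eta(\nu)\le\sum_l\sum_{z\succeq\nu}\beta_l(z),\qquad
\sum_{z\in Z_j,\,z\succeq e}i_z(\xi_j)\le\sum_{l\ne j}\sum_{z\succeq e}\beta_l(z).
\]
Multiply the first inequality by $\omega(\nu)$, multiply the second by the increase of $\varepsilon_j$ from $e$ to its successor, and add over all $j\ge1$ and $e\succ\nu$. The resulting left side dominates that of \eqref{rest}, because $\varepsilon_j(\nu)=0$ and $i_z(\xi_j)=0$ for $z\succ\xi_j$. On the right, $\beta_l(z)$ vanishes unless $z\prec\xi_l$, and then its coefficient is at most $Q_l$ by (3).
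\end{proof}

\begin{example}\label{new}
Let $m=1$ and $p_j=q_j=2$. By Theorem~\ref{half}, the class defined by
\[
\int\sup_x\Big(\iint|\mathcal V\sigma(x,t,\xi,\nu)|^2\,d\xi\,d\nu\Big)^{1/2}dt<\infty
\]
satisfies \eqref{bound}. It embeds continuously in no class of block order that does so. Indeed, the symbols in the proof of Lemma~\ref{disc} are sums of orthonormal time-frequency shifts, so $\|\sigma\|\asymp\|K\|$ in every class by Lemma~\ref{gabor}. Indicators of large subsets of $\{x=\xi,\ t=\nu=0\}$ force the block class to have $s_1=\infty$. Sequences on the $\nu$-axis force $s_0\ge2$. Then $\delta_0+\delta_1\ge1$, contrary to (F3).
\end{example}

\subsection{Symbols in classical modulation spaces}
The space $M^{r,s}(\R^{(m+1)d})$ corresponds to an interleaved order with $\nu\prec x$: the variables $\bm t,\nu$ stand outside with exponent $s$, and $x,\bm\xi$ stand inside with exponent $r$. For $m=1$ the next result is known \cite{CTW,CN}. Conditions of the same shape occur for amalgam spaces in \cite{GZ}.

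\begin{corollary}
Let all exponents lie in $[1,\infty]$, and put $a=1-1/r$, $b=1-1/s$. Then \eqref{bound} holds for the class $M^{r,s}$ if and only if
\[
b\le\min_{0\le j\le m}P_j,\qquad a+mb\le\sum_{j=0}^mP_j,\qquad b+(|J|-1)a\le\sum_{j\in J}Q_j\quad(\emptyset\ne J\subset\{0,\dots,m\}).
\]
\end{corollary}

\begin{proof}
For necessity take free, respectively, one $y_j$, all $y_j$, or the $\xi_j$ with $j\in J$.

For sufficiency let $g=h(\cdot|t_1\cdots t_m\nu)$. The last sum in \eqref{D2} is $bh(E)+(a-b)g(E)$. As $h(E)\le\sum_jh(y_j\xi_j)$, it suffices to show that
\[
(a-b)\big(g(x|G)+g(G)\big)\le\sum_j(P_j-b)h(y_j|\xi_j)+\sum_j(Q_j-b)h(\xi_j).
\]
All coefficients on the right are nonnegative, so we may assume $a>b$. Since $g(x|G)\le h(y_j|\xi_j)$ for every $j$, the first sum dominates $(a-b)g(x|G)$. The numbers $\theta_l=(a-Q_l)_+/(a-b)$ have sum at most one, and $g(G)\le\sum_{j\ne l}h(\xi_j)$ for every $l$. Hence $g(G)\le\sum_j(1-\theta_j)h(\xi_j)$, and the second sum dominates $(a-b)g(G)$.
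\end{proof}

\subsection{Multilinear Hilbert transforms}
For $d=1$ and nonzero reals $b_1,\dots,b_m$, let
\[
\mathcal H_{\bm b}\bm f(x)=\mathrm{p.v.}\int\prod_{j=1}^mf_j(x-b_j\tau)\,\frac{d\tau}\tau .
\]

\begin{corollary}
Let $1\le p_j,q_j\le\infty$. If $p_0>1$, $\frac1{p_0}<\sum_{j=1}^m\frac1{p_j}$ and $m-1+\frac1{q_0}\le\sum_{j=1}^m\frac1{q_j}$, then $\mathcal H_{\bm b}$ extends to a bounded operator from $\prod_jM^{p_j,q_j}$ to $M^{p_0,q_0}$.
\end{corollary}

\begin{proof}
Choose $l\ge1$ with $p_l<\infty$. The symbol is $\sigma=\mathrm{p.v.}\int e^{-2\pi i\tau\bm b\cdot\bm\xi}\,d\tau/\tau$. With Gaussians $\gamma_1,\gamma_2$ and $\langle u\rangle=1+|u|$,
\[
|\mathcal V\sigma|=\gamma_1(\nu)\Big|\mathrm{p.v.}\int e^{-2\pi i\tau\bm b\cdot\bm\xi}\gamma_2(\bm t-\tau\bm b)\frac{d\tau}\tau\Big|
\lesssim\gamma_1(\nu)\langle t_l\rangle^{-1}\prod_{j\ne l}\Big\langle t_j-\frac{b_j}{b_l}t_l\Big\rangle^{-2}.
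\]
To see this, take absolute values on $|\tau|>1$. On $|\tau|\le1$, subtract $\gamma_2(\bm t)$ and use the boundedness of the sine integral.

Take a block order with $\nu$ outermost, $t_l$ outermost among the time variables, and $x$ innermost. The estimate gives $\sigma\in\MM$ with $r_0=s_1=\dots=s_m=\infty$, $s_0=1$, $r_j=1$ for $j\ne0,l$, and any $r_l>1$. For $r_l$ close to $1$, all conditions of Theorem~\ref{block} hold.
\end{proof}

The argument follows the treatment of $m=2,3$ in \cite{MOP}. For $m=3$ it enlarges the range obtained there, which required $q_0=\infty$, $q_1=1$ and $(p_3,q_3)=(p_2',q_2')$. It does not imply the much deeper Lebesgue space bounds at the H\"older exponent, for which see \cite{LT} and, in the trilinear case, the recent preprint \cite{OA}.

\begin{thebibliography}{99}
\bibitem{ANOS} M. Abo Khamis, V. Nakos, D. Olteanu and D. Suciu, \emph{Join size bounds using $\ell_p$-norms on degree sequences}, arXiv:2306.14075.
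\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{Finite bounds for H\"older--Brascamp--Lieb multilinear inequalities}, Math. Res. Lett. 17 (2010), 647--666.
\bibitem{BGHO} \'A. B\'enyi, K. Gr\"ochenig, C. Heil and K. Okoudjou, \emph{Modulation spaces and a class of bounded multilinear pseudodifferential operators}, J. Operator Theory 54 (2005), 387--399.
\bibitem{Bi} S. Bishop, \emph{Mixed modulation spaces and their application to pseudodifferential operators}, J. Math. Anal. Appl. 363 (2010); arXiv:0908.3420.
\bibitem{CC} E. Carlen and D. Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. 19 (2009), 373--405.
\bibitem{CN} E. Cordero and F. Nicola, \emph{Sharp integral bounds for Wigner distributions}, Int. Math. Res. Not. (2018); arXiv:1605.00481.
\bibitem{CTW} E. Cordero, A. Tabacco and P. Wahlberg, \emph{Schr\"odinger-type propagators, pseudodifferential operators and modulation spaces}, J. Lond. Math. Soc. 88 (2013), 375--395.
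\bibitem{GS} Y. Galperin and S. Samarah, \emph{Time-frequency analysis on modulation spaces $M^{p,q}_m$, $0<p,q\le\infty$}, Appl. Comput. Harmon. Anal. 16 (2004), 1--18.
\bibitem{GH} K. Gr\"ochenig and C. Heil, \emph{Modulation spaces and pseudodifferential operators}, Integral Equations Operator Theory 34 (1999), 439--457.
\bibitem{GCFZ} W. Guo, J. Chen, D. Fan and G. Zhao, \emph{Characterization of boundedness on weighted modulation spaces of $\tau$-Wigner distributions}, Int. Math. Res. Not. (2022); arXiv:2011.04467.
\bibitem{GZ} W. Guo and G. Zhao, \emph{Characterization of boundedness on Wiener amalgam spaces of multilinear Rihaczek distributions}, arXiv:2201.06434.
\bibitem{LT} M. Lacey and C. Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. 146 (1997), 693--724.
\bibitem{MOP} S. Molahajloo, K. A. Okoudjou and G. E. Pfander, \emph{Boundedness of multilinear pseudo-differential operators on modulation spaces}, J. Fourier Anal. Appl. 22 (2016); numbering as in arXiv:1502.03317.
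\bibitem{MP} S. Molahajloo and G. E. Pfander, \emph{Boundedness of pseudo-differential operators on $L^p$, Sobolev, and modulation spaces}, Math. Model. Nat. Phenom. 8 (2013); arXiv:1504.05720.
\bibitem{OA} OpenAI, \emph{An $L^3$ bound for the trilinear Hilbert transform}, preprint, October 2026, github.com/openai/math.
\bibitem{Ox} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.
\bibitem{Ra} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford 13 (1942), 83--89.
\bibitem{Sj} J. Sj\"ostrand, \emph{An algebra of pseudodifferential operators}, Math. Res. Lett. 1 (1994), 185--192.
\bibitem{To} J. Toft, \emph{Gabor analysis for a broad class of quasi-Banach modulation spaces}, in Pseudo-Differential Operators and Generalized Functions, Birkh\"auser, 2015; arXiv:1404.0758.
\bibitem{ZY} Z. Zhang and R. W. Yeung, \emph{On characterization of entropy function via information inequalities}, IEEE Trans. Inform. Theory 44 (1998), 1440--1452.
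\end{thebibliography}

\end{document}
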